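\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\dist}{\operatorname{dist}}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*,itemsep=2pt}
\title[Joint repair of cumulants]{Joint Repair of Cumulants:\\ A Contraction in the Supremum Norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The defect of a cumulant across one orthogonal cut is removed by deleting
its mixed coefficients. Zhao proved that, in each degree $r\ge3$, one
Hilbert tensor always removes square-integrable defects across all values
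of a random cut exactly when vectors obey a distance bound. We give a
shorter proof, with the same constants and the same probabilistic
consequences. On polynomials that vanish at the common eigenvectors,
averaging over the cuts is a strict contraction in the supremum norm.
Self-adjointness turns this into the Hilbert estimate. The forms that
split every cut are identified from the top eigenvalue of one slice.
\end{abstract}
\maketitle

\section{Why a bound on vectors controls tensors}
A planar law that splits into independent parts both along the axes and
along the diagonals is Gaussian \cite{Kac}. Suppose that a law only
nearly splits across each cut of a family. Is it near one law that splits
across all of them? In finite dimension Courtade described the exactly
split laws \cite[Theorem~1]{C}, using a decomposition of the space that
goes back to Valdimarsson \cite{V}. Zhao answered the approximate question
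for cumulants on Hilbert space \cite[Theorem~3.6]{Z}.

Let $P$ be a random orthogonal projection and $B_P$ the union of its
kernel and range. Let $B$ consist of the vectors that lie in $B_P$ for
every $P$ in the support. Zhao's criterion is the existence of
$C<\infty$ with
\begin{equation}\label{eq:dist}
 \dist(x,B)^2\le C\,\E\dist(x,B_P)^2\qquad\text{for all }x .
\end{equation}
For each $r\ge3$ it holds exactly when every bounded symmetric $r$-form
with square-integrable Hilbert defects can be made to split all the cuts
by subtracting one Hilbert tensor. We prove every assertion of
\cite[Theorem~3.6 and Corollary~3.7]{Z}
(Theorem~\ref{thm:main} and Corollaries~\ref{cor:germ}
and~\ref{cor:law}). No result of \cite{Z} is assumed.

The reason for the criterion is the following. Let $u$ be a homogeneous
polynomial that vanishes on $B$, and average $u(Px)+u(x-Px)$ over $P$.
Near $B$ the average is small, because it vanishes on $B$ too. Far from
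$B$, the bound \eqref{eq:dist} says that the cut breaks $x$ into two
shorter pieces, and in degree above two this loses a fixed fraction of
the supremum. So averaging is a strict contraction
(Lemma~\ref{lem:contract}). The same estimate gives both the existence of
the correction and the uniqueness that identifies it.

The proof in \cite{Z}, the only earlier one we know, takes a longer route.
It classifies split forms by a commutator identity and a compactness
argument on refining partitions. It then estimates the spectral gap
sector by sector, compares the gap with \eqref{eq:dist} through an exact
formula for pure cubes, and returns to the sectors to prove uniqueness for
bounded forms. Here the passage from \eqref{eq:dist} to the correction
uses neither sectors nor the cube formula. Sectors enter once, to recover
the numerical lower bound on the gap. The classification needs no
commutators or partitions (Theorem~\ref{thm:split}). We keep from
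\cite{Z} the linear equation for the correction, the supremum estimate on
the remainder space, the estimate on mixed sectors, the use of cubes as
test tensors, and the Poisson counterexample.

\section{Which forms split every cut?}
Let $H$ be a real separable Hilbert space. The law of $P$ is a Borel
probability for the strong operator topology. We call the projections in
its support \emph{cuts} and write $Q=I-P$. A \emph{profile} is a function
$\chi$ from the cuts to $\{0,1\}$ for which
\[
 H_\chi=\{x:\ Px=\chi(P)x\text{ for every cut }P\}
\]
is nonzero. Let $E_\chi$ project onto $H_\chi$, and let $P_K$ project onto
$K=(\bigoplus_\chi H_\chi)^\perp$. The \emph{blocks} $H_\chi$ and $K$ are
mutually orthogonal and reduce every cut. Moreover
$B=\{0\}\cup\bigcup_\chi H_\chi$.

Fix an integer $r\ge3$. A \emph{form} is a bounded symmetric $r$-linear
form $u$ on $H$. Put $u(x)=u(x,\ldots,x)$ and
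$\|u\|=\sup_{\|x\|\le1}|u(x)|$. By polarization this norm is equivalent to
the multilinear norm, so for some $\Lambda=\Lambda(r)$,
\begin{equation}\label{eq:lip}
 |u(x)-u(y)|\le\Lambda\|u\|\,\|x-y\|\qquad(\|x\|,\|y\|\le1).
\end{equation}
Let $\|u\|_2\ge\|u\|$ be the $\ell^2$ norm of the coefficients of $u$ in an
orthonormal basis. When it is finite, $u$ is a \emph{Hilbert tensor}.
Define
\[
 \Pi_Pu(x)=u(Px)+u(Qx),\qquad Su(x)=\E\,\Pi_Pu(x),\qquad
 Du(x)=\sum_\chi u(E_\chi x).
\]
None of these maps increases $\|\cdot\|$, and $\Pi_PD=D\Pi_P=D^2=D$.
Also $Du=0$ exactly when $u$ vanishes on $B$. The \emph{defect} of $u$ at
$P$ is $L_Pu=u-\Pi_Pu$, and $u$ \emph{splits} $P$ if this is zero. On
Hilbert tensors $\Pi_P=P^{\otimes r}+Q^{\otimes r}$ and
$D=\sum_\chi E_\chi^{\otimes r}$ are orthogonal projections. There
$0\le S\le I$ and
\begin{equation}\label{eq:energy}
 \E\|L_Pv\|_2^2=\langle(I-S)v,v\rangle .
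\end{equation}

The next statement is the classification in \cite[Theorem~3.1]{Z}. In
finite dimension it is well known that the slice of a cubic form at a
positive maximum has a simple top eigenvalue; see Ejiri \cite{Ej}, and
\cite{LL} for a recent quartic use. An approximate maximum is enough for
our purpose.

\begin{theorem}[Split forms]\label{thm:split}
A form $u$ splits every cut if and only if $u=Du$.
\end{theorem}
\begin{proof}
The condition suffices because $\Pi_PD=D$. Suppose $u$ splits every cut.
Then $u(Py,Qz,x_3,\ldots,x_r)=0$. Hence every slice, that is, every
self-adjoint operator representing $u(\cdot,\cdot,x_3,\ldots,x_r)$,
commutes with the cuts and so preserves each $H_\chi$. Thus $u$ vanishes
when two of its arguments lie in different blocks, and
$u(x)=Du(x)+u(P_Kx)$.

If $u$ does not vanish on $K$, fix $r-3$ arguments and rescale to obtain a
cubic form $f$ on $K$ with $\|f\|=1$. Choose a unit $x\in K$ with
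$f(x)>3/4$, and let $T$ represent $f(\cdot,\cdot,x)$ on $K$. For every unit
$y\in K$ orthogonal to $x$,
\[
 2f(x)+6\langle Ty,y\rangle=f(x+y)+f(x-y)\le4\sqrt2 .
\]
So $\langle Ty,y\rangle<0.7$, whereas $\langle Tx,x\rangle>3/4$. The
spectral subspace of $T$ for $[0.7,\infty)$ is therefore nonzero and meets
$x^\perp$ only in zero. It is a line. The cuts commute with $T$ and
preserve this line, which must then lie in $B\cap K=\{0\}$. This is a
contradiction.
\end{proof}

It follows that $u$ differs by a Hilbert tensor from a form $v$ that splits
every cut exactly when $(I-D)u$ is a Hilbert tensor. Indeed
$(I-D)u=(I-D)(u-v)$, and conversely one may take $v=Du$. By
\eqref{eq:energy} and continuity in $P$, a Hilbert tensor fixed by $S$
splits every cut, so $D$ is the projection onto the fixed space of $S$.
We write $c_r$ for the norm of $S-D$ on Hilbert tensors. This is the norm
of $S$ on the Hilbert tensors that vanish on $B$.

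\section{When one correction serves all the cuts}
\subsection{A strict contraction}
Put $e(x)^2=\E\dist(x,B_P)^2$. For a unit vector $x$ write $p=\|Px\|^2$
and $q=1-p$. Then $e(x)^2=\E\min(p,q)$ lies between $\E[pq]$ and
$2\E[pq]$. Since $p^{r/2}\le p^{3/2}\le p(1+p)/2$, we have
$p^{r/2}+q^{r/2}\le1-pq$. Every form therefore satisfies
\begin{equation}\label{eq:loss}
 |Su(x)|\le(1-\E[pq])\,\|u\|\qquad(\|x\|=1).
\end{equation}

\begin{lemma}[Contraction in the supremum norm]\label{lem:contract}
If \eqref{eq:dist} holds, there is $\theta<1$ such that
$\|Su\|\le\theta\|u\|$ for every form $u$ that vanishes on $B$.
\end{lemma}
\begin{proof}
Let $x$ be a unit vector and $d=\dist(x,B)$. The form $Su$ also vanishes
on $B$, which is a union of subspaces. So \eqref{eq:lip} gives
$|Su(x)|\le\Lambda d\,\|u\|$. On the other hand \eqref{eq:dist} and
\eqref{eq:loss} give $|Su(x)|\le(1-d^2/(2C))\|u\|$. Use the first bound
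when $d\le1/(2\Lambda)$ and the second otherwise.
\end{proof}

Passing from a Banach norm to a Hilbert norm by symmetry is a device of
Krein and Lax \cite{Kr,Lax}. A variant is applied on $K$ in
\cite[Theorem~3.5]{Z}. We need the following case.

\begin{lemma}[Transfer to the Hilbert norm]\label{lem:transfer}
Let $V$ be a closed $S$-invariant space of Hilbert tensors. If
$\|Sv\|\le\theta\|v\|$ on $V$, then $\|Sv\|_2\le\theta\|v\|_2$ on $V$.
\end{lemma}
\begin{proof}
Let $\lambda>\theta$ and let $v$ lie in the spectral subspace of $S|_V$ for
$[\lambda,\infty)$. Then $v=S^nv_n$ with $v_n\in V$ and
$\|v_n\|_2\le\lambda^{-n}\|v\|_2$. Hence
$\|v\|\le\theta^n\|v_n\|\le(\theta/\lambda)^n\|v\|_2\to0$. This proves
$0\le S|_V\le\theta$.
\end{proof}

\subsection{The criterion and its constants}
As in \cite{Z}, define
\[
 \eta_K=\inf_{x\in K,\ \|x\|=1}\E[pq],\qquad
 \Delta=\inf_{\chi\ne\psi}\mathbb P\{\chi(P)\ne\psi(P)\},
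\]
with $\eta_K=\infty$ when $K=0$ and $\Delta=1$ when there is at most one
profile. Put $\kappa=\min\{\eta_K,\Delta\}$.

\begin{theorem}[Zhao's repair criterion]\label{thm:main}
For each integer $r\ge3$ the following are equivalent.
\begin{enumerate}
\item The distance bound \eqref{eq:dist} holds for some $C<\infty$.
\item Every $r$-form with $\E\|L_Pu\|_2^2<\infty$ has
$\|(I-D)u\|_2<\infty$.
\item $\eta_K>0$ and $\Delta>0$.
\item $c_3<1$.
\end{enumerate}
In all cases $\kappa\le1-c_r$ and $1-c_3\le\min\{3\eta_K,\Delta\}$. When
the four conditions hold, every $r$-form satisfies
\begin{equation}\label{eq:sharp}
 (1-c_r)\|(I-D)u\|_2^2\le\E\|L_Pu\|_2^2 ,
\end{equation}
and the constant is optimal if some nonzero Hilbert tensor vanishes on
$B$. When they fail, for every $\varepsilon>0$ there is an orthonormal
sequence $(x_j)$ such that the forms $u_r=\sum_jx_j^{\otimes r}$ satisfy
\begin{equation}\label{eq:bad}
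 \E\|L_Pu_r\|_2^2\le r\varepsilon^2,\qquad \|(I-D)u_r\|_2=\infty
 \qquad\text{for all }r\ge3 .
\end{equation}
\end{theorem}
\begin{proof}
\emph{The correction.} Assume (i). The two lemmas give $c_r<1$. Let $u$
have finite mean squared defect. Since $L_PD=0$, we may replace $u$ by
$u-Du$ and suppose that it vanishes on $B$. The form $(I-S)u=\E L_Pu$
vanishes on $B$, and it is a Hilbert tensor by Jensen's inequality for its
coefficients. As $c_r<1$, it equals $(I-S)w$ for a Hilbert tensor $w$ that
vanishes on $B$. Then $S$ fixes $u-w$, so $u=w$ by
Lemma~\ref{lem:contract}. This proves (ii). Now \eqref{eq:sharp} and its
optimality follow from \eqref{eq:energy}, because $1-c_r$ is the bottom of
the spectrum of $I-S$ on the Hilbert tensors that vanish on $B$.

\emph{Upper bounds on the gap.} For a unit vector $x$ apply
\eqref{eq:energy} to $(I-D)x^{\otimes3}$. Its defect has squared norm
$1-p^3-q^3=3pq$, so
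\[
 (1-c_3)\Big(1-\sum_\chi\|E_\chi x\|^6\Big)\le3\,\E[pq].
\]
The second factor on the left is at least
$1-\sup_\chi\|E_\chi x\|^2=\dist(x,B)^2$. Thus (iv) implies (i). Taking
$x\in K$ gives $1-c_3\le3\eta_K$. Finally take $x=(a+b)/\sqrt2$ with unit
vectors $a\in H_\chi$, $b\in H_\psi$ and $\chi\ne\psi$. The second factor
is $3/4$ and $\E[pq]=\frac14\mathbb P\{\chi\ne\psi\}$, which gives
$1-c_3\le\Delta$.

\emph{The lower bound on the gap.} The tensor products of $r$ blocks
reduce $S$, regarded as an operator on $H^{\otimes r}$. A Hilbert tensor
that vanishes on $B$ has no component in any $H_\chi^{\otimes r}$. On the
symmetric part of $K^{\otimes r}$, \eqref{eq:loss} and
Lemma~\ref{lem:transfer} give $S\le1-\eta_K$. Every other product has some
$H_\chi$ as one factor and a different block $H'$ as another. Let $P_\chi$
be whichever of $P,Q$ fixes $H_\chi$. On this product
$\Pi_P=P_\chi^{\otimes r}$, which is dominated by $P_\chi$ acting on the
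factor $H'$ alone. For a unit $y\in H'$ the mean $\E\|P_\chi y\|^2$ is at
most $1-\Delta$ if $H'$ is a profile space. If $H'=K$ it is at most
$1-\eta_K$, since $\max(p,q)\le1-pq$. Hence $c_r\le1-\kappa$, and (iii) is
equivalent to (iv).

\emph{Failure.} It remains to prove \eqref{eq:bad} when $\kappa=0$. We
first find orthonormal $x_j$ with
\begin{equation}\label{eq:seq}
 \sum_je(x_j)\le\varepsilon,\qquad
 \|E_\chi x_j\|^2\le1/2\quad\text{for all }\chi,j .
\end{equation}

If $\eta_K=0$, take unit $y_n\in K$ with $e(y_n)\to0$. The function
$\min(\|Py\|,\|Qy\|)$ is weakly lower semicontinuous in $y$ and continuous
in $P$. By Fatou's lemma any weak subsequential limit has $e(y)=0$, and so
lies in $B\cap K=\{0\}$. Thus $y_n\to0$ weakly. Gram--Schmidt applied to a
sparse subsequence moves its terms as little as we wish, and $e$ is
$1$-Lipschitz. This gives \eqref{eq:seq}.

If $\Delta=0$, take pairs of distinct profiles with
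$\mathbb P\{\chi\ne\psi\}\to0$. This probability is a metric, since
profiles are continuous on the support. If one profile occurs in
infinitely many pairs, its partners converge to it and can be paired with
each other. So we may select disjoint pairs $(\chi_j,\psi_j)$ whose
distances tend to zero as fast as we wish. Put $x_j=(a_j+b_j)/\sqrt2$ with
unit $a_j\in H_{\chi_j}$ and $b_j\in H_{\psi_j}$. Then
$e(x_j)^2=\frac12\mathbb P\{\chi_j\ne\psi_j\}$, and again \eqref{eq:seq}
holds.

For a unit $x$ we have $\|L_Px^{\otimes r}\|_2^2=1-p^r-q^r\le r\min(p,q)$.
Minkowski's inequality now gives the first part of \eqref{eq:bad}. Next,
$\|u_r\|\le1$ and $u_r(x_j)=1$, while
$|Du_r(x_j)|\le\sum_\chi\|E_\chi x_j\|^r\le2^{-1/2}$. The diagonal
coefficients of $(I-D)u_r$ along $(x_j)$ do not tend to zero, so it is not
a Hilbert tensor.
\end{proof}

\subsection{Positive germs and random vectors}
We recall the terms of \cite{Z}. Fix $\sigma\ge1$. A \emph{germ} is a
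sequence $k=(k_r)_{r\ge2}$ of symmetric multilinear forms whose
flattenings $H^{\otimes a}\to H^{\otimes(r-a)}$, $1\le a<r$, have operator
norms at most $AR^r(r!)^\sigma$ for some $A,R$. Its covariance is $k_2$.
Put $c(h)=\sum_rk_r(h)/r!$. The germ is \emph{positive} if the functional
with formal moment generating series $e^{c(h)}$ is nonnegative on squares
of polynomials in the linear observables $X(h)$. For $t>0$ set
\[
 \|k\|_t^2=\sum_{r\ge2}\frac{t^{2r}}{(r!)^{2\sigma}}\|k_r\|_2^2 .
\]
The \emph{separate cost} at a cut is $\|L_Pk\|_t^2$, with $L_P$ acting in
each degree. A \emph{joint repair at radius $t$} is a positive germ $k'$
that splits every cut and satisfies $\|k-k'\|_t<\infty$.

\begin{corollary}[Repair at the same radius]\label{cor:germ}
Let $t>0$. If \eqref{eq:dist} holds, every positive germ of covariance $I$
with finite mean separate cost has a joint repair at radius $t$.
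Otherwise there are positive germs of covariance $I$, with arbitrarily
small mean separate cost at $t$, for which $\|(I-D)k_r\|_2=\infty$ in
every degree $r\ge3$. They have no joint repair.
\end{corollary}
\begin{proof}
Positivity of a series $c$ is preserved by linear substitution in $h$. It
is preserved by sums, since the tensor product of two positive functionals
is positive. It is preserved by coefficientwise limits, since each moment
is a polynomial in finitely many cumulant values. Therefore
\[
 \tfrac12\|P_Kh\|^2+\sum_\chi c(E_\chi h)
\]
is positive. Its coefficients are $k'=(k_2,Dk_3,Dk_4,\ldots)$. Their
flattenings are block diagonal parts of those of $k$, so $k'$ is a germ,
and it splits every cut. Summing \eqref{eq:sharp} over $r$ gives
$\kappa\|k-k'\|_t^2\le\E\|L_Pk\|_t^2$.

If \eqref{eq:dist} fails, take $k_2=I$ and $k_r=u_r$ from \eqref{eq:bad}.
All flattenings are contractions, by orthonormality. With $h^\perp$ the
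component of $h$ orthogonal to every $x_j$,
\[
 c(h)=\tfrac12\|h^\perp\|^2+
 \sum_j\big(e^{\langle h,x_j\rangle}-1-\langle h,x_j\rangle\big).
\]
This is a sum of Gaussian and centered Poisson series, hence positive. The
mean separate cost is at most
$\varepsilon^2\sum_{r\ge3}rt^{2r}/(r!)^{2\sigma}$. By
Theorem~\ref{thm:split}, a joint repair would make every $(I-D)k_r$ a
Hilbert tensor.
\end{proof}

Zhao tests the criterion in one degree on a compound Poisson vector
\cite[Corollary~3.7]{Z}. A single jump is enough.

\begin{corollary}[Random vectors detect failure]\label{cor:law}
Fix $r\ge3$. Consider centered $H$-valued random variables $X$ with
$\E\|X\|^s<\infty$ for $0<s<r$ and
$\sup_{\|h\|=1}\E|\langle X,h\rangle|^r<\infty$. Write $C_r$ for the $r$th
cumulant. If \eqref{eq:dist} holds, then $\E\|L_PC_r\|_2^2<\infty$ implies
$\|(I-D)C_r\|_2<\infty$. Otherwise some such $X$ has
$\E\|L_PC_r\|_2^2$ arbitrarily small and $\|(I-D)C_r\|_2=\infty$.
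\end{corollary}
\begin{proof}
By H\"older's inequality $C_r$ is bounded, so Theorem~\ref{thm:main} gives
the first assertion. For the second take $(x_j)$ from \eqref{eq:bad}. Let
$Y=2^jx_j$ with probability $2^{-jr}$ for $j\ge1$, and let $Y=0$
otherwise. Then $\E\|Y\|^s<\infty$ for $s<r$, and
$\E|\langle Y,h\rangle|^r\le\|h\|^r$. The $r$th moment form of $Y$ is
$u_r$, and its lower moments are Hilbert tensors. By the moment--cumulant
formula its $r$th cumulant differs from $u_r$ by a Hilbert tensor. Now
take $X=\delta(Y-\E Y)$ with $\delta>0$ small.
\end{proof}

\section*{Use of generative AI}
This paper was written by an AI system.

\end{document}
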